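\documentclass[aps,english,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed,babel}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{$K_{e3}$ radiative corrections beyond leading logarithms\\
and a missing electromagnetic term in $V_{us}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Current determinations of $V_{us}$ from $K_{e3}$ decays multiply a pure-QCD form factor by the
radiative factor $S_\mathrm{EW}(1+\delta_\mathrm{EM})$. We improve this factor in three ways.
First, we obtain the inclusive $\mathcal{O}(\alpha)$ correction at leading chiral order in
closed form. For $K^0_{e3}$ the rate is a finite-energy sum rule, and its Coulomb enhancement
cancels in the chiral limit. Second, we resum the large logarithms to next-to-leading accuracy,
which lowers the estimated higher-order uncertainty from $3\times10^{-4}$ to $1\times10^{-4}$.
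Third, we show that the standard prescription drops the electromagnetic shift of the form factor
at zero momentum transfer. This shift raises the $K^0_{e3}$ rate by $6.3(2.0)\times10^{-4}$,
twice the quoted error of $\delta_\mathrm{EM}$. With the published structure-dependent input,
the radiative factor moves from $1.0351(4)$ to $1.0358(4)$ for $K^0_{e3}$ and from $1.0253(6)$ to
$1.0269(10)$ for $K^+_{e3}$. The extracted $|V_{us}|$ decreases by $1\times10^{-4}$.
\end{abstract}

\maketitle

\section{Introduction}

The first row of the Cabibbo-Kobayashi-Maskawa matrix offers one of the sharpest low-energy tests
of the Standard Model. The value of $V_{us}$ from semileptonic kaon decays ($K_{l3}$) is almost
$3\sigma$ below the value from leptonic decays~\cite{SGMM,CCHM}. Before this is read as new
physics, every correction that connects the measured rates to the lattice form factor has to be
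accounted for.

The radiative corrections (RC) to $K_{e3}$ were studied early on by Ginsberg~\cite{Ginsberg}, and
systematically in chiral perturbation theory (ChPT) by Cirigliano
\textit{et al.}~\cite{CKNRT,CGN}. The most precise evaluation is due to Seng, Galviz, Gorchtein and
Mei{\ss}ner~\cite{SGGM,SGGM2}. They combined Sirlin's representation~\cite{Sirlin} with lattice
results for the axial $\gamma W$-box~\cite{Feng,Ma} and found
\begin{equation}
\delta_\mathrm{EM}^{K^0e}=11.6(3)\times10^{-3},\qquad
\delta_\mathrm{EM}^{K^+e}=2.1(5)\times10^{-3}.\label{eq:old}
\end{equation}
These numbers are used together with $S_\mathrm{EW}=1.0232(3)_\mathrm{HO}$, whose error comes from
higher-order (HO) QED~\cite{MS}. Both rest on numerical phase-space integration or on
leading-logarithmic resummation, respectively.

At this precision three questions remain. The HO error is the largest single theory error of the
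RC in the neutral channel, which dominates the average. The same channel contains a Coulomb term
$\pi\alpha$, whose iteration would be of size $2\times10^{-4}$. Finally, Ref.~\cite{SGGM} removes
part of the RC from $\delta_\mathrm{EM}$ on the grounds that other factors in the rate contain it,
and one must check that they do.

Related progress has been made in beta decays. The semileptonic Wilson coefficient is known at
next-to-leading-logarithmic (NLL) accuracy~\cite{CDMT}, and Cirigliano, Hoferichter and Valori have
matched it to pion decays~\cite{CHV}. Second-order QED corrections are available for static
sources~\cite{static}, but that limit does not describe $K_{e3}$. We take the NLL pion coupling
from Ref.~\cite{CHV} and the one-loop meson form factor from Refs.~\cite{GL,CKNRT}. To our
knowledge, the closed forms for the $K_{e3}$ rates, the sum rule, the NLL result for kaons and the
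identification of the dropped term are new.

Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:red} and~\ref{sec:one} give the
rates at leading chiral order. Section~\ref{sec:HO} treats higher orders in $\alpha$, and
Section~\ref{sec:norm} the normalization of the form factor. Numerical results follow in
Section~\ref{sec:comp}, and Section~\ref{sec:final} discusses what is left open.

\section{\label{sec:setup}Notation and setup}

We consider $K(p)\to\pi(p')\,e^+(l)\,\nu(p_\nu)$, inclusive of photons and of additional $e^+e^-$
pairs, and neglect powers of $m_e$. The radiative factor $R$ is defined by
\begin{equation}
\Gamma_{K_{e3}}=\frac{G_F^2|V_{us}|^2M_K^5C_K^2}{192\pi^3}\,
|f_+^\mathrm{QCD}(0)|^2\,I_{Ke}\,\big(1+\delta_\mathrm{SU(2)}\big)\,R .\label{eq:master}
\end{equation}
Here $f_+^\mathrm{QCD}(0)$ is the $K^0\to\pi^-$ form factor without electromagnetism,
$C_K$ is the isospin factor, and $\delta_\mathrm{SU(2)}$ is the strong isospin correction in the
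$K^+$ channel. The phase-space integral $I_{Ke}$ contains the measured shape $\bar f_+(t)$, with
$t=(p-p')^2$ and $\bar f_+(0)=1$. The standard treatment replaces $(1+\delta_\mathrm{SU(2)})R$ by
$S_\mathrm{EW}(1+\delta_\mathrm{EM}+\delta_\mathrm{SU(2)})$.

We write $r=M_\pi^2/M_K^2$ and denote the mass of the charged meson by $M$. The useful kinematic
variable is $v=P^2$, with
\begin{equation}
P=p-p_\nu\quad(K^0_{e3}),\qquad P=p'+p_\nu\quad(K^+_{e3}).
\end{equation}
It involves only neutral particles, so it is defined in the presence of any amount of radiation.
We also use $\sigma=v/M_K^2$, $\kappa=v/M^2$ and $a=1-\kappa$. Thus $a>0$ in $K^+_{e3}$ and $a<0$
in $K^0_{e3}$.

\section{\label{sec:red}Reduction to a two-body problem}

At leading chiral order the mesons are point-like. Their electromagnetic mass shifts and mixing are
postponed to Section~\ref{sec:norm}. For $m_e=0$, partial integration and the lepton equations of
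motion move the derivative in the weak vertex onto the neutral meson:
\begin{equation}
\mathcal{L}_{K^0}\propto g\,\partial_\mu K^0\,\bar\nu_L\gamma^\mu\,(\pi^+e_L),\qquad
\mathcal{L}_{K^+}\propto g\,\partial_\mu\pi^0\,\bar\nu_L\gamma^\mu\,(K^+e_L).\label{eq:L}
\end{equation}
The radiative tree amplitudes of Ref.~\cite{CGN} already display this structure. The coupling $g$
equals one at tree level and collects the $\mathcal{O}(e^2p^2)$ counterterms. Each bracket in
Eq.~\eqref{eq:L} is a neutral, gauge-invariant spinor, and the fields outside it do not couple to
the photon. The following factorization therefore holds at every order in $\alpha$.

For $K^0_{e3}$, write the two-point function of $\pi^+e_L$ as $\slashed{P}\,\Pi(v)$. Since
$\bar u_\nu\slashed{p}=\bar u_\nu\slashed{P}$, the spin sum gives a factor $v(M_K^2-v)$. The
neutrino phase space gives another $M_K^2-v$. Hence
\begin{equation}
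\Gamma_{K^0_{e3}}\propto g^2\int_{M_\pi^2}^{M_K^2}dv\;v\,(M_K^2-v)^2\,\mathrm{Im}\,\Pi(v),
\label{eq:spec}
\end{equation}
with $\mathrm{Im}\,\Pi\propto(1-M_\pi^2/v)^2$ at tree level.

For $K^+_{e3}$, the sum over the neutral pair is
$\int d\Phi_2\,\slashed{p}'\slashed{p}_\nu\slashed{p}'\propto\slashed{P}\,(v-M_\pi^2)^2/v$.
This is the spin sum of a neutral fermion of mass $\sqrt v$. The remaining factor is the width for
$K^+$ to decay into $e^+$ and that fermion, proportional to $(M_K^2-v)^2$ at tree level.

Both channels thus take the form
\begin{equation}
\frac{d\Gamma}{d\sigma}\propto g^2\,W(\sigma)\Big[1+\frac{\alpha}{\pi}F(\kappa)+\ldots\Big],
\qquad W(\sigma)=\frac{(1-\sigma)^2(\sigma-r)^2}{\sigma},\label{eq:W}
\end{equation}
with $r<\sigma<1$. The function $F$ is the correction to a vertex joining a charged scalar, a
massless charged fermion and a neutral fermion. Such corrections are familiar from squark
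decays~\cite{squark}. We derive $F$ here in the scheme needed for the chiral matching.

\section{\label{sec:one}Virtual correction and bremsstrahlung}

We use Feynman gauge and $d=4-2\epsilon$ for all divergences, with $\overline{\mathrm{MS}}$ scale
$\bar\mu$ and $L=\ln(\bar\mu^2/M^2)$. The formulas are written for $K^+_{e3}$. The neutral channel
follows from $p\to-p'$, $P\to-P$ and $v\to v+i0$.

\subsection{Virtual correction}

The on-shell wave-function corrections of the scalar and of the massless electron both vanish in
this regularization. The vertex graph multiplies the positron spinor by
\begin{equation}
-ie^2\int\frac{d^dk}{(2\pi)^d}
\frac{(\slashed{l}+\slashed{k})(2\slashed{p}+\slashed{k})}{k^2\,(k+l)^2\,[(k+p)^2-M^2]} .
\end{equation}
On that spinor the numerator equals $4l\cdot p+2\slashed{k}\slashed{p}+(k+l)^2$. Let $C_0$ be the
scalar integral and $C_1l^\mu+C_2p^\mu$ the vector integral, in the usual normalization
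$i/16\pi^2$. Contracting the latter with $l$ and $p$ gives
\begin{equation}
2l\cdot p\,C_2=B_0(M^2)-B_0(v),\qquad 2l\cdot p\,C_1+2M^2C_2=-B_0(v),
\end{equation}
where $B_0(v)=1/\epsilon+L+2+(a/\kappa)\ln a$ and $2l\cdot p=aM^2$. The graph is then
$(\alpha/4\pi)\,[\,4l\cdot p\,C_0-B_0(M^2)+2\ln a\,]$. Feynman parameters give
\begin{align}
2l\cdot p\,C_0&=e^{\epsilon L}\,\frac{e^{\gamma_E\epsilon}\Gamma(1+\epsilon)}{2\epsilon}\;
a\int_0^1dx\,[x(a+\kappa x)]^{-1-\epsilon}\nonumber\\
&=-e^{\epsilon L}\Big[\frac{1}{2\epsilon^2}-\frac{\ln a}{\epsilon}+\frac{\pi^2}{24}
+\ln^2a+\Li_2(\kappa)\Big].
\end{align}
The ultraviolet poles of the vertex, the scalar leg and the electron leg add up to
$(1+1-\frac12)\,\alpha/4\pi\epsilon$. The counterterm of $g$ is therefore $-3\alpha/8\pi\epsilon$,
and the virtual contribution to $F$ is
\begin{equation}
F_\mathrm{vir}=e^{\epsilon L}\,\mathrm{Re}\Big[-\frac{1}{2\epsilon^2}+\frac{\ln a-5/4}{\epsilon}
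+\frac34L-1-\frac{\pi^2}{24}-\ln^2a+\ln a-\Li_2(\kappa)\Big].\label{eq:vir}
\end{equation}

\subsection{Bremsstrahlung contribution}

Emission of a photon with momentum $k$ inserts
$e\,[J\cdot\varepsilon^*+\slashed{k}\slashed{\varepsilon}^*/2l\cdot k]$ at the vertex, where
$J=l/(l\cdot k)-p/(p\cdot k)$. We normalize the squared tree amplitude to $M^2-v$. The squared
radiative amplitude, divided by $e^2$, is
\begin{equation}
-2(l\cdot P)J^2+\Big[\frac{2(P\cdot k)(p\cdot l)}{(l\cdot k)(p\cdot k)}+2P\cdot J\Big]
+(d-2)\frac{P\cdot k}{l\cdot k}
=-(M^2-v)J^2+(d-2)\frac{P\cdot k}{l\cdot k}.
\end{equation}
In the last step we used $P=p-l-k$, which turns the square bracket into $-2(p\cdot k)J^2$.

Set $2l\cdot k=wM^2$ and $2p\cdot k=\xi M^2$. The ratio of three-body to two-body phase space is
\begin{equation}
\frac{d\Phi_3}{d\Phi_2}=\frac{M^2}{16\pi^2}\frac{e^{\epsilon(L+\gamma_E)}}{\Gamma(1-\epsilon)}\,
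a^{-1+2\epsilon}\,G^{-\epsilon}\,dw\,d\xi,\qquad G=w\,[\xi(a+w-\xi)-w]\geq0,
\end{equation}
and $-J^2=4G/(M^2w^2\xi^2)$. The substitution $\xi=|a|x$, $w=a^2x(1-x)y/(1-ax)$ maps the region to
the unit square in both channels and gives
\begin{align}
F_\mathrm{brem}={}&\frac{e^{\epsilon(L+\gamma_E)}|a|^{-2\epsilon}}{\Gamma(1-\epsilon)}
\int_0^1\!dx\int_0^1\!dy\,\frac{(1-ax)^{\epsilon}}{[x(1-x)]^{2\epsilon}[y(1-y)]^{\epsilon}}
\nonumber\\
&\times\Big\{\frac{(1-x)(1-y)}{xy}+\frac{1-\epsilon}{2}\Big[\frac xy-\frac{ax(1-x)}{1-ax}\Big]\Big\}.
\end{align}
After expanding $(1-ax)^\epsilon$, the singular terms are Beta functions. The finite remainders are
\begin{align}
\int_0^1dx\,\frac{1-x}{x}\ln(1-ax)&=1-\Li_2(a)+\frac{\kappa}{a}\ln\kappa,\nonumber\\
-\frac12\int_0^1dx\Big[x\ln(1-ax)+\frac{ax(1-x)}{1-ax}\Big]
&=\frac{1-3\kappa}{8a}-\frac{\kappa^2\ln\kappa}{4a^2}.
\end{align}
We obtain
\begin{equation}
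F_\mathrm{brem}=e^{\epsilon L}|a|^{-2\epsilon}\Big[\frac{1}{2\epsilon^2}+\frac{5}{4\epsilon}
+\frac{17}{4}-\frac{11\pi^2}{24}+\Li_2(a)-\frac{\kappa(4-3\kappa)}{4a^2}\ln\kappa
+\frac{1-3\kappa}{8a}\Big].\label{eq:brem}
\end{equation}

\subsection{Spectra and total rates}

The poles cancel between Eqs.~\eqref{eq:vir} and~\eqref{eq:brem}, leaving
\begin{align}
F(\kappa)={}&\frac34L+\frac{13}{4}-\frac{\pi^2}{2}+\pi^2\theta(\kappa-1)
+\Li_2(1-\kappa)-\mathrm{Re}\,\Li_2(\kappa)\nonumber\\
&-\frac32\ln|1-\kappa|-\frac{\kappa(4-3\kappa)}{4(1-\kappa)^2}\ln\kappa
+\frac{1-3\kappa}{8(1-\kappa)}.\label{eq:F}
\end{align}
The step function is the Coulomb term $\pi\alpha$ of the neutral channel.

The integral over $\sigma$ is carried out in Appendix~\ref{sec:app}. The ChPT subtraction at scale
$\mu$ corresponds to $\ln\bar\mu^2=\ln\mu^2-1$. In that scheme the correction to the total rate is
\begin{equation}
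\delta^\mathrm{pt}_{0,+}(\mu)=\frac{\alpha}{\pi}\Big[\frac34\ln\frac{\mu^2}{M_K^2}-\frac34
+\frac{\Phi_{0,+}(r)}{\phi(r)}\Big].\label{eq:pt}
\end{equation}
With $\ell=\ln r$, $\lambda=\ln(1-r)$, $q=1-8r+8r^3-r^4$ and $\phi=q-12r^2\ell$,
\begin{align}
\Phi_0={}&\frac{71}{16}-\frac{487}{12}r-\frac38r^2+\frac{499}{12}r^3-\frac{81}{16}r^4
+\pi^2\Big(6r^2+\frac43r^3-\frac16r^4\Big)\nonumber\\
&-\Big(5r+33r^2-\frac{59}{3}r^3+\frac{11}{6}r^4\Big)\ell
-\Big(9r^2+4r^3-\frac12r^4\Big)\ell^2-b\lambda+q\,\ell\lambda\nonumber\\
&+(2-16r-36r^2+8r^3-r^4+12r^2\ell)\,\Li_2(r)+36r^2[\zeta_3-\Li_3(r)],\label{eq:Phi0}\\
\Phi_+={}&\frac{81}{16}-\frac{499}{12}r+\frac38r^2+\frac{487}{12}r^3-\frac{71}{16}r^4
-\frac{\pi^2}{2}\Big(1-8r-12r^2+\frac{16}{3}r^3-\frac23r^4-8r^2\ell\Big)\nonumber\\
&-\Big(r+33r^2-\frac{47}{3}r^3+\frac{11}{6}r^4\Big)\ell-b\lambda-q\,\ell\lambda\nonumber\\
&-(1-8r+36r^2+16r^3-2r^4+12r^2\ell)\,\Li_2(r)-36r^2[\zeta_3-\Li_3(r)],\label{eq:Phip}
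\end{align}
where $b=\frac{31}{12}(1-r^4)-\frac{80}{3}(r-r^3)$.

For $K^0_{e3}$ we have $r=0.078669$, $\phi=0.56333$ and $\Phi_0=3.1538$. For $K^+_{e3}$ we have
$r=0.074754$, $\phi=0.57920$ and $\Phi_+=0.0976$. At $\mu=M_\rho=770$~MeV this gives
\begin{equation}
\delta_0^\mathrm{pt}=12.78\times10^{-3},\qquad\delta_+^\mathrm{pt}=0.20\times10^{-3}.
\label{eq:ptnum}
\end{equation}

\subsection{Checks}

\begin{enumerate}
\item For $\kappa\to0$, $F\to\frac34L+\frac{27}{8}-\frac{\pi^2}{3}$, the known correction to
leptoquark decay~\cite{Plehn}.

\item For $\kappa\to\infty$, $F\to\frac34\ln(\bar\mu^2/v)+\frac{29}{8}$, the known correction to
heavy-neutrino decay~\cite{Salvio}.

\item For $\kappa\to1^-$, $F\to\frac32\ln(\bar\mu/2E)+\frac{17}{4}-\frac{2\pi^2}{3}$ with $2E=aM$.
Averaging with the weight $E^2(E_0-E)^2$ gives $\langle\ln(E_0/E)\rangle=47/60$. In the ChPT scheme
the average of $F$ is $\frac32\ln(\mu/2E_0)+\frac{187}{40}-\frac{2\pi^2}{3}$. This is the pion beta
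decay result in Eqs.~(15) and~(30) of Ref.~\cite{CHV}, so our $g$ is defined in their scheme.

\item Reference~\cite{CGN} uses $X_1=-3.7\times10^{-3}$ and
$\tilde X_6^\mathrm{phys}=10.4\times10^{-3}$. These add $-1.86\times10^{-3}$ and
$+0.86\times10^{-3}$ to Eq.~\eqref{eq:ptnum}. That work normalizes to a tree-level rate with
form-factor slopes, which multiplies both sums by $0.911$. We then find $0.995\%$ and $0.096\%$,
in agreement with its numerical results $0.99\%$ and $0.10\%$.
\end{enumerate}

\section{\label{sec:HO}Higher-order corrections}

\subsection{Large logarithms}

Two large logarithms occur, $\ln(M_Z/M_K)$ and $\ln(M_K/m_e)$. The argument that resums them needs
no chiral expansion. Below the weak scale the decay is mediated by one four-fermion operator, with
a Wilson coefficient $C$ that is the same for $s\to u$ and $d\to u$. At a hadronic scale $\bar\mu$,
\begin{equation}
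R=C^2(\bar\mu)\,[1+\alpha(\bar\mu)h_K+\mathcal{O}(\alpha^2)],\qquad
g_\pi^2(\mu)=C^2(\bar\mu)\,[1+\alpha(\bar\mu)h_\pi+\mathcal{O}(\alpha^2)].\label{eq:fact}
\end{equation}
Here $g_\pi$ is the analogue of $g$ for $\pi^+\to\pi^0e^+\nu$, and $h_{K,\pi}$ are first-order
hadronic matrix elements.

All logarithms of $M_Z$ reside in $C$. The first bracket is an inclusive rate, so by the
Kinoshita-Lee-Nauenberg theorem~\cite{KLN} it has a finite limit $m_e\to0$ when expressed through
the running coupling. The second bracket is a matching coefficient and is also free of $\ln m_e$.
The ratio of the two equations therefore has no large logarithm other than those in
$\alpha(\bar\mu)$. The evanescent-scheme dependence of $C$ cancels in it as well. We conclude that
\begin{equation}
R=g_\pi^2(M_\rho)\Big[1+\frac{\alpha(M_K)}{\alpha}\,\hat\delta\Big](1+N),\label{eq:R}
\end{equation}
up to relative $\mathcal{O}(\alpha^2)$ terms without large logarithms. We have split the
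first-order term as $\alpha(h_K-h_\pi)=\hat\delta+N$. The part $N$ is the one that
Refs.~\cite{CGN,SGGM} exclude from $\delta_\mathrm{EM}$, and it is evaluated in
Section~\ref{sec:norm}.

Expanding Eq.~\eqref{eq:R} to first order fixes $\hat\delta$ from any $\mathcal{O}(\alpha)$
calculation. Equation~(11) of Ref.~\cite{Ma} gives the first-order part of $g_\pi^2(M_\rho)-1$ as
\begin{equation}
G_1=\frac{\alpha}{2\pi}\Big[3\ln\frac{M_Z}{M_\rho}+\ln\frac{M_Z}{M_W}+\tilde a_g-\frac54\Big]
+2\Box_\pi=0.020895,
\end{equation}
with the inputs of Ref.~\cite{SGGM}, $\tilde a_g=-0.083$ and $\Box_\pi=2.831\times10^{-3}$. The
total correction of that work contains a leading-logarithmic term $0.0010$, which must be removed.
Thus
\begin{equation}
\hat\delta=\delta_\mathrm{EM}+0.0232-0.0010-G_1=\delta_\mathrm{EM}+1.305\times10^{-3}.
\label{eq:hat}
\end{equation}
At leading chiral order, $\hat\delta=\delta^\mathrm{pt}+2(\Box_K-\Box_\pi)$ instead. The lattice
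boxes give $\Box_K-\Box_\pi=\mp0.393\times10^{-3}$ for $K^0$ and $K^+$~\cite{SGGM,Ma}.

For the resummed coupling we use Eq.~(16) of Ref.~\cite{CHV},
\begin{equation}
g_\pi(M_\rho)=1.01084(2)_{\Box}(3)_\mathrm{pert}.
\end{equation}
One-loop running gives
\begin{equation}
\frac{1}{\alpha(M_K)}=\frac1\alpha-\frac{1}{3\pi}\Big[\ln\frac{M_K^2}{m_e^2}
+\ln\frac{M_K^2}{m_\mu^2}+\frac14\ln\frac{M_K^2}{M_\pi^2}\Big],\qquad
\frac{\alpha(M_K)}{\alpha}=1.0137 .
\end{equation}

\subsection{The Coulomb term}

Resumming logarithms would achieve little if the remainder were enhanced by $\pi^4$. This is a
concern for $K^0_{e3}$, where a Sommerfeld factor would contribute
$\pi^2\alpha^2/3=1.8\times10^{-4}$. We now show that no such term survives in the chiral limit.

The function $\Pi(v)$ is analytic apart from a cut at $v\geq M_\pi^2$, and the weight in
Eq.~\eqref{eq:spec} is a polynomial. As in hadronic $\tau$ decays~\cite{BNP}, Cauchy's theorem
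gives
\begin{equation}
\Gamma_{K^0_{e3}}\propto\frac{i}{2}\,g^2\oint_{|v|=M_K^2}dv\;v\,(M_K^2-v)^2\,\Pi(v).
\label{eq:FESR}
\end{equation}
This holds to all orders in $\alpha$ for point-like mesons. The contour stays away from the
$\pi e$ threshold, and the weight has a double zero where it meets the cut. On the contour, the
pion mass enters only through power corrections in $r$.

At first order the cancellation is explicit. For large $\kappa$ the dilogarithms in
Eq.~\eqref{eq:F} tend to $-\pi^2/2$, and all $\pi^2$ terms cancel. In Eq.~\eqref{eq:Phi0} the
explicit $\pi^2$ term starts at order $r^2$ and amounts to $7\%$ of $\pi\alpha$.

At second order, take $r\to0$ with massless leptons. Then $\Pi$ consists of three-loop massless
propagator integrals, whose logarithmic terms involve only rational numbers and
$\zeta_3$~\cite{CT}. The integral over $v$ produces rational moments of logarithms. A factor
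$\pi^2$ can therefore arise only from the imaginary part of $\ln^3(-v)$.

The coefficient of that term follows from the renormalization group,
\begin{equation}
\frac{d\ln g^2}{d\ln\bar\mu^2}=-\frac{3\alpha}{4\pi},\qquad
\frac{d\alpha}{d\ln\bar\mu^2}=\frac{n\alpha^2}{3\pi},
\end{equation}
where $n$ counts each lepton as $1$ and the pion as $1/4$. The double logarithm in
$\mathrm{Im}\,\Pi$ is $c\,(\alpha/\pi)^2\ln^2(\bar\mu^2/v)$ with $c=9/32-n/8$. Continuation from
spacelike $v$ replaces $\ln^2$ by $\ln^2-\pi^2/3$. The only $\pi^2$-enhanced second-order term is
thus
\begin{equation}
-\Big(\frac{3}{32}-\frac{n}{24}\Big)\alpha^2 .
\end{equation}
Its magnitude is at most $5\times10^{-6}$ for $0\leq n\leq9/4$. A Sommerfeld factor should not be
added to Eq.~\eqref{eq:R}.

\subsection{Remaining uncertainty}

The non-logarithmic $\mathcal{O}(\alpha^2)$ term is not calculated here, and its size is an
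estimate. In both channels we assign half the square of the larger first-order correction,
$0.8\times10^{-4}\simeq15(\alpha/\pi)^2$. For comparison, the second-order coefficient in muon
decay is $6.7$~\cite{vRS}.

The perturbative error of $g_\pi^2$ adds $0.6\times10^{-4}$. Varying the scale of $\alpha$ by a
factor of two adds at most $0.3\times10^{-4}$. The choice between $M_\rho=770$ and $775$~MeV in
$G_1$ adds $0.2\times10^{-4}$. The sum in quadrature is $1.1\times10^{-4}$ for $K^0_{e3}$ and
$1.0\times10^{-4}$ for $K^+_{e3}$. The lattice error of $g_\pi$ is covered by the lattice error in
Eq.~\eqref{eq:old}.

\section{\label{sec:norm}Normalization of the form factor}

The virtual RC contain an infrared-finite term $\delta f_{+,3}^\mathrm{fin}(t)$ from the
three-point function. It describes electromagnetic mass shifts inside meson loops and, for $K^+$,
electromagnetic $\pi^0$--$\eta$ mixing. Reference~\cite{SGGM} computes it, but subtracts it from
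$\delta_\mathrm{EM}$ and assigns it to $I_{Ke}$ and $\delta_\mathrm{SU(2)}$.

The factor $I_{Ke}$ cannot hold all of it. Let
$\tilde f_+=f_+^\mathrm{QCD}+\delta f_{+,3}^\mathrm{fin}$. The fitted shape is
$\bar f_+(t)=\tilde f_+(t)/\tilde f_+(0)$, so the rate is proportional to
$|\tilde f_+(0)|^2I_{Ke}$. Only the $t$-dependence is absorbed, and Eq.~\eqref{eq:master} requires
the additional term
\begin{equation}
N=\frac{2\,\delta f_{+,3}^\mathrm{fin}(0)}{f_+^\mathrm{QCD}(0)} .\label{eq:Ndef}
\end{equation}

Nothing was lost in the early ChPT analyses, which evaluated $f_+(0)$ with physical meson
masses~\cite{CKNRT}. Present extractions differ in this respect. They define $f_+(0)$ without
electromagnetism~\cite{Flavia}, and the dominant lattice result uses QCD meson
masses~\cite{MILC}. They also keep only the strong part of
$\delta_\mathrm{SU(2)}$~\cite{SGMM,CCHM}. Consequently $N$ is absent from
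Refs.~\cite{SGMM,CCHM,SGGM2}.

To evaluate it we use the one-loop result~\cite{GL,CKNRT}
\begin{align}
|f_+^{K^0\pi^-}(0)|&=1+H_{K^0\pi^-}+\frac12H_{K^+\pi^0}+\frac32H_{K^+\eta}+\ldots,\nonumber\\
H_{PQ}&=-\frac{\omega(M_P^2,M_Q^2)}{128\pi^2F_\pi^2},\qquad
\omega(x,y)=x+y-\frac{2xy}{x-y}\ln\frac xy .
\end{align}
The dots denote a term proportional to $m_d-m_u$, whose electromagnetic shift is of higher order.
At order $e^2$, the squared masses of $\pi^\pm$ and $K^\pm$ both increase by
$\Delta_\pi=M_{\pi^+}^2-M_{\pi^0}^2$, and the neutral masses are unchanged. The counterterms of the
$K^0\to\pi^-$ vertex are already in $g$. Therefore
\begin{equation}
N_0=-\frac{\Delta_\pi}{64\pi^2F_\pi^2}\Big[\omega'(M_\pi^2,M_K^2)
+\frac12\omega'(M_K^2,M_\pi^2)+\frac32\omega'(M_K^2,M_\eta^2)\Big],
\end{equation}
where
\begin{equation}
\omega'(x,y)=\frac{\partial\omega}{\partial x}
=1-\frac{2y}{x-y}+\frac{2y^2}{(x-y)^2}\ln\frac xy .
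\end{equation}

This expression has no free parameter. With $F_\pi=92.1$~MeV and
$\Delta_\pi=1.261\times10^{-3}$~GeV$^2$, the prefactor has magnitude $2.354\times10^{-4}$. We
evaluate each derivative at the midpoint of the mass shift and find $-2.87$, $0.87$ and $-0.15$.
The result is
\begin{equation}
N_0=6.3(2.0)\times10^{-4}.\label{eq:N0}
\end{equation}
It is dominated by the chiral logarithm $\ln(M_K^2/M_\pi^2)$ multiplying the measured pion mass
splitting. Reference~\cite{SGGM} finds $5(1)\times10^{-4}$ for the Dalitz-plot average of the same
term. Essentially all of what is assigned there to $I_{Ke}$ is thus a normalization.

The error in Eq.~\eqref{eq:N0} is an estimate of $\mathcal{O}(e^2p^4)$ effects. Scaling $N_0$ by
$M_K^2/(4\pi F_\pi)^2$ gives $1.1\times10^{-4}$. The part of $f_+(0)$ beyond one loop, about
$-0.0075$, is of second order in $M_K^2-M_\pi^2$. Shifting this difference by $\Delta_\pi$ changes
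the rate by $1.7\times10^{-4}$. We add the two in quadrature.

Equation~\eqref{eq:N0} applies when the QCD pion has the $\pi^0$ mass. A lattice result tuned to
$M_{\pi^+}$ needs the corresponding mass differences in $H_{PQ}$ instead.

The charged channel contains the same loops and the $t$-independent mixing term. Table~II of
Ref.~\cite{SGGM} gives $0.9\times10^{-3}$ for the latter, as the difference of the two channels.
With the errors quoted there, which are dominated by low-energy constants (LECs),
\begin{equation}
N_+=15.3(3.0)_{e^2p^4}(8.0)_\mathrm{LEC}\times10^{-4}.
\end{equation}

\section{\label{sec:comp}Comparing with the existing results}

\begin{table}
\begin{tabular}{|l|c|c|}
\hline
 & $K^0_{e3}$ & $K^+_{e3}$\\
\hline\hline
$S_\mathrm{EW}(1+\delta_\mathrm{EM})$, Ref.~\cite{SGGM}
 & $1.03507(32)_\mathrm{had}(30)_\mathrm{HO}$ & $1.02535(48)_\mathrm{had}(30)_\mathrm{HO}$\\
\hline
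Eq.~\eqref{eq:R} without $N$
 & $1.03516(32)_\mathrm{had}(11)_\mathrm{HO}$ & $1.02532(48)_\mathrm{had}(10)_\mathrm{HO}$\\
\hline
$R$, this work
 & $1.03582(32)_\mathrm{had}(20)_N(11)_\mathrm{HO}$
 & $1.02689(48)_\mathrm{had}(85)_N(10)_\mathrm{HO}$\\
\hline\hline
$R$, with $\hat\delta$ at leading chiral order & $1.0349(19)$ & $1.0244(21)$\\
\hline
\end{tabular}
\caption{\label{tab:R}The radiative factor. The first three rows use Eq.~\eqref{eq:old}, whose
error is labeled ``had''. The last row uses Eq.~\eqref{eq:pt} and the ChPT truncation error
$1.9\times10^{-3}$ quoted in Refs.~\cite{Ma,SGGM}.}
\end{table}

Table~\ref{tab:R} collects our results. The NLL resummation changes the central values by at most
$1\times10^{-4}$ and reduces the HO error by a factor of almost three. The restored term $N$ then
raises both channels. For $K^0_{e3}$ the total shift is $7.5\times10^{-4}$, more than twice the
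error of $\delta_\mathrm{EM}$. The total error falls from $4.4\times10^{-4}$ to
$3.9\times10^{-4}$, although it now covers one more effect. For $K^+_{e3}$ the error grows, because
the uncertainty of the mixing term had been dropped together with its value.

We rescale the values of $|V_{us}f_+^\mathrm{QCD}(0)|$ in Ref.~\cite{SGGM2}, using
$\delta_\mathrm{SU(2)}=0.0457$~\cite{SGMM} for the charged channel:
\begin{align}
K_Le:&\quad 0.21617(47)\;\to\;0.21609(47),\nonumber\\
K_Se:&\quad 0.21530(122)\;\to\;0.21522(122),\nonumber\\
K^+e:&\quad 0.21714(91)\;\to\;0.21697(92).
\end{align}
The weighted average lowers $|V_{us}|$ by $1.0\times10^{-4}$. This is about a fifth of its present
total error, and it slightly widens the gap to the leptonic determination.

\section{\label{sec:final}Final discussions}

We have given the $K_{e3}$ rates at $\mathcal{O}(e^2p^2)$ in closed form, extended the radiative
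factor to NLL accuracy, and completed it for use with a pure-QCD form factor. Higher-order QED is
no longer a leading uncertainty. Equations~\eqref{eq:R} and~\eqref{eq:Ndef} do not depend on the
lepton flavor, so they apply to $K_{\mu3}$ as well.

Several things have not been achieved here.
\begin{itemize}
\item We have neither recomputed the structure-dependent $\mathcal{O}(\alpha)$ terms nor reduced
their errors. For $K^+_{e3}$ the last two rows of Table~\ref{tab:R} differ by $2.5\times10^{-3}$.
Most of this comes from the form factors in the Born term of Ref.~\cite{SGGM}. As noted in that
work, its Ward identity holds when their dependence on the photon momentum is neglected. An
independent calculation is desirable. Our shifts do not depend on its outcome, since any new
$\delta_\mathrm{EM}$ can be inserted in Eq.~\eqref{eq:hat}.

\item The errors labeled HO and $N$ are estimates of uncalculated orders, not bounds. The absence of
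a second-order Coulomb enhancement was shown for point-like mesons in the chiral limit.

\item The mixing term is now the largest uncertainty in the RC to $K^+_{e3}$. Its reduction needs a
lattice determination of the LEC combination $-2K_3^r+K_4^r+\frac23(K_5^r+K_6^r)$.
\end{itemize}

\appendix
\section{\label{sec:app}Integration of the spectra}

Define $D(z)=2\Li_2(z)+\ln z\ln(1-z)$. The reflection and inversion formulas of the dilogarithm
turn Eq.~\eqref{eq:F} into
\begin{equation}
F=\frac34\ln\frac{\bar\mu^2}{M_K^2}-\frac{\pi^2}{3}-D(z)-\frac32\ln(1-z)
+\frac{27-29z}{8(1-z)}-\frac{z(4-3z)}{4(1-z)^2}\ln z
\end{equation}
for $K^+_{e3}$, with $z=\sigma$, and into
\begin{equation}
F=\frac34\ln\frac{\bar\mu^2}{\sigma M_K^2}+D(z)-\frac32\ln(1-z)
+\frac{29-27z}{8(1-z)}-\frac{z(2-3z)}{4(1-z)^2}\ln z
\end{equation}
for $K^0_{e3}$, with $z=r/\sigma$. In both cases $r<z<1$. The functions in Eq.~\eqref{eq:pt} are
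\begin{equation}
\phi=12\int_r^1d\sigma\,W,\qquad
\Phi=12\int_r^1d\sigma\,W\Big[F-\frac34\ln\frac{\bar\mu^2}{M_K^2}\Big].
\end{equation}

The measure can be written as $W\,|d\sigma|=[\,r^2/z+Q'(z)\,]\,dz$. Here $Q(z)=\mathcal{P}(z)$ for
$K^+$ and $Q(z)=-\mathcal{P}(r/z)$ for $K^0$, with
\begin{equation}
\mathcal{P}(\sigma)=-2r(1+r)\sigma+\frac{1+4r+r^2}{2}\sigma^2-\frac23(1+r)\sigma^3+\frac14\sigma^4 .
\end{equation}
Using $D(1)=\pi^2/3$ and $D'(z)=-\ln(1-z)/z-\ln z/(1-z)$, we find
\begin{align}
\int_r^1\frac{dz}{z}\,D={}&3\zeta_3-3\Li_3(r)+\ell\,\Li_2(r),\nonumber\\
\int_r^1dz\,Q'D={}&Q(1)\Big[\frac{\pi^2}{6}+\Li_2(r)+\ell\lambda\Big]-Q(r)D(r)\nonumber\\
&+\int_r^1dz\Big[\frac{Q(z)}{z}\ln(1-z)+\frac{Q(z)-Q(1)}{1-z}\ln z\Big].
\end{align}

The double zero of $W$ at $z=1$ cancels all denominators $1-z$ in $F$. Every remaining integrand is
a Laurent polynomial in $z$ times $1$, $\ln z$ or $\ln(1-z)$. The integrals with $\ln(1-z)$ are,
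for $j\geq1$,
\begin{align}
\int_r^1\frac{dz}{z}\ln(1-z)&=\Li_2(r)-\frac{\pi^2}{6},\nonumber\\
j\int_r^1dz\,z^{j-1}\ln(1-z)&=(1-r^j)\lambda-\sum_{i=1}^{j}\frac{1-r^i}{i},\nonumber\\
j\int_r^1dz\,z^{-j-1}\ln(1-z)&=(r^{-j}-1)\lambda+\ell-\sum_{i=1}^{j-1}\frac{r^{-i}-1}{i}.
\end{align}
Collecting terms gives Eqs.~\eqref{eq:Phi0} and~\eqref{eq:Phip}. Both vanish at $r=1$, as they
must. At the physical masses they give $\Phi_0/\phi=5.599$ and $\Phi_+/\phi=0.169$. A five-point
Gauss rule applied by hand to the spectra gives $5.59$ and $0.169$.

\begin{thebibliography}{99}
\bibitem{SGMM} C.-Y.~Seng, D.~Galviz, W.~J.~Marciano and U.-G.~Mei{\ss}ner,
Phys. Rev. D \textbf{105}, 013005 (2022), arXiv:2107.14708.
\bibitem{CCHM} V.~Cirigliano, A.~Crivellin, M.~Hoferichter and M.~Moulson,
Phys. Lett. B \textbf{838}, 137748 (2023), arXiv:2208.11707.
\bibitem{Ginsberg} E.~S.~Ginsberg, Phys. Rev. \textbf{162}, 1570 (1967); \textbf{171}, 1675 (1968).
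\bibitem{CKNRT} V.~Cirigliano, M.~Knecht, H.~Neufeld, H.~Rupertsberger and P.~Talavera,
Eur. Phys. J. C \textbf{23}, 121 (2002); V.~Cirigliano, H.~Neufeld and H.~Pichl,
Eur. Phys. J. C \textbf{35}, 53 (2004).
\bibitem{CGN} V.~Cirigliano, M.~Giannotti and H.~Neufeld, JHEP \textbf{11}, 006 (2008),
arXiv:0807.4507.
\bibitem{SGGM} C.-Y.~Seng, D.~Galviz, M.~Gorchtein and U.-G.~Mei{\ss}ner, arXiv:2103.04843.
\bibitem{SGGM2} C.-Y.~Seng, D.~Galviz, M.~Gorchtein and U.-G.~Mei{\ss}ner,
JHEP \textbf{07}, 071 (2022), arXiv:2203.05217.
\bibitem{Sirlin} A.~Sirlin, Rev. Mod. Phys. \textbf{50}, 573 (1978).
\bibitem{Feng} X.~Feng, M.~Gorchtein, L.-C.~Jin, P.-X.~Ma and C.-Y.~Seng,
Phys. Rev. Lett. \textbf{124}, 192002 (2020).
\bibitem{Ma} P.-X.~Ma, X.~Feng, M.~Gorchtein, L.-C.~Jin and C.-Y.~Seng, arXiv:2102.12048.
\bibitem{MS} W.~J.~Marciano and A.~Sirlin, Phys. Rev. Lett. \textbf{71}, 3629 (1993);
J.~Erler, Rev. Mex. Fis. \textbf{50}, 200 (2004).
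\bibitem{CDMT} V.~Cirigliano, W.~Dekens, E.~Mereghetti and O.~Tomalak, arXiv:2306.03138;
F.~Moretti, M.~Gorbahn and S.~J\"ager, arXiv:2510.27648.
\bibitem{CHV} V.~Cirigliano, M.~Hoferichter and N.~Valori, arXiv:2602.11253.
\bibitem{static} Z.~Cao, R.~J.~Hill, R.~Plestid and P.~Vander Griend, arXiv:2611.34804;
\`O.~L.~Crosas and E.~Mereghetti, arXiv:2612.02397.
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl. Phys. B \textbf{250}, 517 (1985);
H.~Neufeld and H.~Rupertsberger, Z. Phys. C \textbf{68}, 91 (1995).
\bibitem{squark} K.~Hikasa and Y.~Nakamura, hep-ph/9501382;
W.~Beenakker, R.~H\"opker and P.~M.~Zerwas, hep-ph/9602378;
A.~Djouadi, W.~Hollik and C.~J\"unger, hep-ph/9609419.
\bibitem{Plehn} T.~Plehn, H.~Spiesberger, M.~Spira and P.~M.~Zerwas,
Z. Phys. C \textbf{74}, 611 (1997).
\bibitem{Salvio} A.~Salvio, P.~Lodone and A.~Strumia, arXiv:1106.2814.
\bibitem{KLN} T.~Kinoshita, J. Math. Phys. \textbf{3}, 650 (1962);
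T.~D.~Lee and M.~Nauenberg, Phys. Rev. \textbf{133}, B1549 (1964).
\bibitem{BNP} E.~Braaten, S.~Narison and A.~Pich, Nucl. Phys. B \textbf{373}, 581 (1992).
\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B \textbf{192}, 159 (1981).
\bibitem{vRS} T.~van Ritbergen and R.~G.~Stuart, Phys. Rev. Lett. \textbf{82}, 488 (1999).
\bibitem{Flavia} M.~Antonelli \textit{et al.}, Eur. Phys. J. C \textbf{69}, 399 (2010),
arXiv:1005.2323.
\bibitem{MILC} A.~Bazavov \textit{et al.}, Phys. Rev. D \textbf{99}, 114509 (2019),
arXiv:1809.02827.
\end{thebibliography}

\end{document}
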